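\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title{Polygonal Chains and Their Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an optimal randomized algorithm for finding the crossings of polygonal chains, based on a point-location structure that exploits locality.

First, we compute the trapezoidal map of $h$ chains with $n$ edges and $k$ crossings in $\OO(n+k+h\log h)$ expected time. For a single chain the bound is $\OO(n+k)$, which answers a question asked by Chazelle in 1991. The previous bounds, $\OO(n\log^* n+k)$ and $\OO(n+k\log^{(c)}n)$, are both superlinear when $k=\Theta(n)$.

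Second, we obtain the same running time for planarizing any straight-line drawing of a graph with $h$ components, given the cyclic order of the edges around each vertex.
\end{abstract}

\section{Introduction}
\label{s:intro}

This paper shows that the arrangement formed by a self-intersecting polygonal chain can be built in expected time linear in its size.

A polygonal chain is a sequence of segments in which each segment starts where the previous one ends. Its \emph{arrangement} is the plane graph obtained by placing a vertex at every crossing. The arrangement is usually computed as part of the \emph{trapezoidal map}, which adds a vertical wall through every endpoint and crossing. This computation is the first step in filling or clipping a self-intersecting polygon, in overlaying maps, and in applying planar-graph algorithms to a network drawn with crossings.

Our contribution has two parts. We design a structure for planar point location whose query time depends on how far the query is from the previous one. We then show that, with this structure, the classical random-sampling construction of the trapezoidal map runs in optimal time.

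\subsection{Segment intersection below the sorting bound}

For $n$ unrelated segments with $k$ crossings, the trapezoidal map can be computed in $\OO(n\log n+k)$ time, deterministically \cite{CE92} or by simple randomized algorithms \cite{CS89,Mul90}. The term $n\log n$ is necessary because the map sorts a stack of parallel segments.

This lower bound does not apply to a chain. If the chain has no crossings, Chazelle \cite{Cha91} computes its map in $\OO(n)$ time. He asked whether $\OO(n+k)$ time is possible when there are $k$ crossings; see also the discussion in \cite{EGS10}. The best results known to us come close from two sides.

\begin{itemize}[itemsep=0pt]
\item Clarkson, Cole and Tarjan \cite{CCT92} handle $h$ chains in $\OO(n\log^* n+k+h\log n)$ expected time. For one chain, this is optimal when $k=\Omega(n\log^* n)$.
\item Eppstein, Goodrich and Strash \cite{EGS10} handle a connected graph in $\OO(n+k\log^{(c)}n)$ expected time, where $\log^{(c)}$ is the logarithm applied $c$ times and $c$ is any constant. This is optimal when $k=\OO(n/\log^{(c)}n)$. More recently, Chan \cite{Cha26} obtained deterministic $\OO(n+h\log h)$ time for $h$ chains when $k\le n^{1-\varepsilon}$.
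\end{itemize}

The gap between these ranges contains the natural case in which an average edge is crossed a constant number of times. For that case, $\OO(n\log^* n)$ has been the best bound since 1992.

\subsection{Point location and locality}

The factor $\log^* n$ comes from point location. A randomized algorithm inserts the edges in random order, and it must find where each new edge lies in the current map. The algorithms of \cite{CTV89,Sei91,CCT92} speed this up by tracing the whole chain through the map from time to time. Each trace costs $\Omega(n)$, and $\Theta(\log^* n)$ traces are made.

We replace the traces by searches that are fast when consecutive queries are close. In two respects, this resembles the work of Haeupler, Hladík, Rozhoň and Tarjan \cite{HHRT26} on heaps with working-set bounds.

\paragraph{Bundles at doubly exponential scales}
Their basic heap consists of substructures of sizes $2^{2^i}$, and an access pays only for the scale it needs. Each substructure stores bundles of items, so its logarithmic costs are spread over many items. We organize the cells of a planar map in a similar manner and borrow their term \emph{bundle}.

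\paragraph{Summable charges}
To compare working-set bounds, they accept an operation whose locality parameter is within a polynomial of the target, since its logarithm is then within a constant factor. All other operations are paid for by charges that form a convergent series. We use a similar dichotomy to bound the total cost of our searches.

\medskip
In a heap, locality is given by the insertion order. A planar map has no such order, and edges that are close along the chain need not be close in the map. Our main observation is that planar separators supply a suitable notion of locality, because a chain rarely meets a separator of the map of a random sample of its own edges.

\subsection{Our results}

We work on the real RAM with random bits and assume general position. Section~\ref{s:main} gives the definitions.

\subsubsection{An optimal algorithm for chains}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
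\label{thm:informal}
The trapezoidal map of $h$ polygonal chains with $n$ edges and $k$ crossings can be computed in $\OO(n+k+h\log h)$ expected time. For one chain, the expected time is $\OO(n+k)$.
\end{theorem}

The output is always correct, and the algorithm does not need to know $k$. Each of the three terms is necessary (Remark~\ref{rem:lower}). The algorithm does not call a linear-time triangulation algorithm. Apart from elementary facts about trapezoidal maps, its analysis relies on two published results: separator decompositions of planar graphs and logarithmic-time vertical ray shooting.

\subsubsection{Planarizing geometric graphs}

The bound extends to the setting of \cite{EGS10}, in which vertices may have any degree.

\begin{theorem}
\label{thm:graphs}
Suppose we are given a straight-line drawing of a graph with $n$ edges, $h$ components and $k$ crossings, together with the cyclic order of the edges around each vertex. All crossings, sorted along each edge, can be computed in $\OO(n+k+h\log h)$ expected time.
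\end{theorem}

\subsection{More related work}

Amato, Goodrich and Ramos \cite{AGR01} triangulate a simple polygon in linear expected time by sampling whole subchains. Planar separators appear in their algorithm, in Goodrich's parallel triangulation algorithm \cite{Goo95}, and in \cite{EGS10}, which applies them to the map of a random sample and is the closest earlier work. That algorithm computes the conflicts of every edge with the sample. Ours computes conflicts only for the next sample and uses separators only to guide searches. The case $k=0$, $h=1$ of Theorem~\ref{thm:informal} is therefore another linear expected-time triangulation algorithm.

Point location by separators goes back to Lipton and Tarjan \cite{LT80} and is used in succinct indexes \cite{BCHMM12}. Iacono and Langerman \cite{IL03} give a structure whose query time depends on a geometric measure of the distance between consecutive queries. Doubly exponential scales are a standard tool for distribution-sensitive dictionaries \cite{BCDI07}. Inserting random samples of doubling size, each in a spatially coherent order, was proposed for Delaunay triangulations by Amenta, Choi and Rote \cite{ACR03}.

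\section{Technical Overview}
\label{s:overview}

We sketch the proof of Theorem~\ref{thm:informal} for one chain with $k=\OO(n)$.

\paragraph{Rounds}
We build the maps of nested random samples, doubling the sampling rate in each round. Suppose the current sample contains each edge with probability $1/L$. Its map has about $n/L$ trapezoids, and about $L$ edges of the chain meet each trapezoid. The round adds about $n/L$ new edges. Once we know where each new edge starts, standard methods update the map in $\OO(n/L)$ expected time.

It therefore suffices to locate each starting point in $\OO(\log L)$ amortized time, because the sum of $(n/L)\log L$ over $L=2,4,8,\dots$ is $\OO(n)$.

\paragraph{Searching near the previous answer}
Using planar separators, we group the trapezoids into bundles of size at most $r$, with only an $\OO(1/\sqrt r)$ fraction of the trapezoids lying between bundles. A point can be located within a given bundle in $\OO(\log r)$ time. We process the new edges in chain order and look for each starting point in the bundle that contained the previous one.

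This attempt can fail only if the part of the chain between the two points meets a separating trapezoid. There are about $n/(L\sqrt r)$ separating trapezoids and each meets about $L$ edges, so there are about $n/\sqrt r$ failures. When $r$ is a large enough power of $L$, this is a small fraction of the queries. We never examine the part of the chain between two queries. It appears only in the analysis.

\paragraph{Recovering from a failure}
Both obvious responses to a failure are too slow. A global search costs $\log n$ even if $L$ is a constant, and tracing the chain may cross many walls. We therefore use bundles of all sizes $r_i=2^{2^i}$, nested in one another, and try them in increasing order. An attempt at level $i$ costs $\OO(2^i)$.

Queries that succeed while $r_i$ is polynomial in $L$ cost $\OO(\log L)$, as required. Beyond that level, the number of failures falls doubly exponentially in $i$, while the cost of an attempt only doubles. The remaining costs thus form a convergent series.

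Finally, the structure must be rebuilt in every round, so we cannot spend linear time on each level. A bundle stores only the boundaries of the bundles one level below it. These boundaries are so sparse that all levels together take linear time to build.

\section{An optimal algorithm for trapezoidal maps}
\label{s:main}

We prove the result for graphs of maximum degree three. This class includes chains, and Section~\ref{s:more} reduces arbitrary graphs to it.

\paragraph{Drawings}
A \emph{drawing} is a simple graph without isolated vertices whose vertices are points and whose edges are the segments joining them. It is given by adjacency lists. Let $n\ge2$ be the number of edges and $h$ the number of components of the graph; crossings do not join components. A \emph{crossing} is a point interior to two edges, and $k$ is the number of crossings.

We assume general position. Two edges meet only at a common endpoint or at a single crossing. No point is interior to three edges. The endpoints and crossings have pairwise different $x$-coordinates. All logarithms are binary.

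\begin{definition}[Trapezoidal map]
Fix an axis-parallel box that contains the drawing in its interior, and let $R$ be a set of edges. The \emph{events} of $R$ are the endpoints of edges of $R$ and the crossings between edges of $R$. From each event, draw a vertical \emph{wall} upward and another downward, each ending at the first edge of $R$ or side of the box that it hits. The far end of a wall is its \emph{foot}.

The \emph{trapezoidal map} $T(R)$ is the resulting plane graph. Its \emph{nodes} are the events, the feet and the corners of the box. Its \emph{arcs} are the pieces of edges, walls and box sides between consecutive nodes. Its bounded faces are its \emph{trapezoids}, some of which may be triangles.
\end{definition}

We write $\Delta\in T(R)$ for a trapezoid, $|T(R)|$ for the number of trapezoids, and $\deg\Delta$ for the number of nodes on the boundary of $\Delta$. Trapezoids and triangles are closed sets.

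The top and bottom sides of a trapezoid each lie on one edge or on the box, and contain no event of $R$ except at their ends. Each vertical side, possibly a single point, either lies on the box or contains exactly one event of $R$, called a \emph{defining event} of the trapezoid. The quantities $|T(R)|$ and $\sum_\Delta\deg\Delta$, and the size of the plane graph, are all $\Theta(1+\text{number of events})$. Nodes have degree at most six.

We store the plane graph with the cyclic order at each node. Each trapezoid stores its four sides and an array of its boundary nodes in order. Each endpoint of an edge of $R$ has a pointer to its node.

\begin{theorem}
\label{thm:main}
The trapezoidal map of a drawing of maximum degree at most three can be computed in $\OO(n+k+h\log h)$ expected time.
\end{theorem}

\paragraph{Roadmap}
Section~\ref{s:induction} states the lemma describing one round and derives Theorem~\ref{thm:main} from it. Section~\ref{s:finger} builds the search structure. Section~\ref{s:sampling} collects the facts about random samples. Section~\ref{s:round} combines them to prove the lemma.

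\subsection{Main inductive lemma}
\label{s:induction}

\paragraph{Tours and markers}
By depth-first search, we compute for each component a closed walk that traverses each of its edges exactly twice. We call this walk the \emph{tour} of the component. The \emph{marker} of an edge is the endpoint at which its first traversal starts. The \emph{tour order} lists the edges component by component, and within a component in the order of their first traversals. All of this takes $\OO(n)$ time.

\paragraph{Samples}
Let $J=\lceil\log n\rceil$ and let $R_0$ be the set of all edges. For $j=1,\dots,J$, obtain $R_j$ by keeping each edge of $R_{j-1}$ independently with probability $1/2$. We store every $R_j$ as a list in tour order. Generating the lists takes $\OO(n)$ expected time. Round $j$ turns $T(R_j)$ into $T(R_{j-1})$. A component is \emph{fresh} in round $j$ if it has an edge in $R_{j-1}$ but none in $R_j$.

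\begin{lemma}
\label{lem:round}
For $1\le j\le J$, round $j$ can be performed in expected time
\[
\OO\big(1+j\,2^{-j}n+4^{-j}k\big),
\]
plus $\OO(\log n)$ time for each fresh component. The expectation is over the choice of the samples.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $T(R_J)$ by brute force in $\OO(1+|R_J|^4)$ time. This is $\OO(1)$ in expectation, since $|R_J|$ is binomial with mean at most one. We then perform rounds $J,J-1,\dots,1$ and output $T(R_0)$.

The series $\sum_j j2^{-j}$ and $\sum_j4^{-j}$ converge, and each component is fresh in at most one round. By Lemma~\ref{lem:round}, the expected time is $\OO(n+k+h\log n)$. Finally, $h\log n=h\log h+h\log(n/h)\le h\log h+n$.
\end{proof}

\subsection{Bundles, fences, and finger search}
\label{s:finger}

This subsection is deterministic and concerns an arbitrary triangulation. Put $r_i=2^{2^i}$ for $i\ge0$.

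\begin{lemma}[Finger search]
\label{lem:finger}
Let $\T$ be a triangulation, with $M\ge2$ triangles, of a convex polygon whose upper boundary consists of at most two edges of $\T$. There are sets of triangles $B_1\supseteq B_2\supseteq\cdots$ with $|B_i|=\OO(M/\sqrt{r_i})$, and a data structure built in $\OO(M)$ time, with the following guarantee. Given a point $q$ inside the polygon and a triangle $t$, called the \emph{finger}, the structure returns a triangle containing $q$. The query time is
\begin{enumerate}[itemsep=0pt]
\item $\OO(\log M)$ in all cases, and
\item $\OO(2^i)$ for every $i\ge1$ such that some curve in the polygon joins a point of $t$ to $q$ without meeting a triangle of $B_i$.
\end{enumerate}
\end{lemma}

We call the triangles of $B_i$ the \emph{fences of level $i$}. The proof uses the following two results.

\begin{theorem}[Separator decomposition \cite{Goo95}]
\label{thm:sep}
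There are constants $c$ and $\alpha<1$ such that, for a planar graph with $M$ vertices, the following binary tree can be computed in $\OO(M)$ time. Each tree node represents a vertex set $X$, and the root represents all vertices. The node stores a set $S(X)\subseteq X$ with $|S(X)|\le c\sqrt{|X|}$. The set $X\setminus S(X)$ is partitioned among its children, each of which represents at most $\alpha|X|$ vertices, and no edge joins different children. At a leaf, $S(X)=X$.
\end{theorem}

\begin{theorem}[Vertical ray shooting \cite{ST86}]
\label{thm:ray}
Any $m\ge2$ segments that meet only at endpoints can be preprocessed in $\OO(m\log m)$ time so that the first segment above a query point, if there is one, is found in $\OO(\log m)$ time.
\end{theorem}

\paragraph{Bundles}
Apply Theorem~\ref{thm:sep} to the dual graph of $\T$, in which two triangles are adjacent if they share an edge. This graph is planar and has maximum degree three.

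For $i\ge1$, call a tree node \emph{$i$-large} if it represents more than $r_i$ triangles. Let $B_i$ be the union of the sets $S(X)$ over all $i$-large nodes. The \emph{bundles of level $i$} are the singletons $\{t\}$ with $t\in B_i$, together with the sets represented by the topmost nodes that are not $i$-large. At level $0$, every triangle is a fence and forms its own bundle.

The bundles of level $i$ partition $\T$, and each has at most $r_i$ triangles. Each lies in one bundle of level $i+1$, its \emph{parent}. Let $z$ be the least $i\ge1$ with $r_i\ge M$. Level $z$ has a single bundle and no fences, and $2^z=\OO(\log M)$.

\begin{claim}
\label{cl:bundles}
We have $|B_i|=\OO(M/\sqrt{r_i})$. If two adjacent triangles lie in different bundles of level $i$, then one of them is in $B_i$. The bundles of levels $0,\dots,z$, represented by their parent pointers, can be computed in $\OO(M)$ time.
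\end{claim}

\begin{proof}
The first two statements are trivial for $i=0$, so let $i\ge1$. For an integer $a\ge0$, consider the tree nodes whose sizes lie in $(r_i\alpha^{-a},\,r_i\alpha^{-a-1}]$. None of them is an ancestor of another, so their sets are disjoint and there are at most $M\alpha^a/r_i$ of them. Each contributes $\OO(\sqrt{r_i\alpha^{-a}})$ fences. Summing over $a$ gives $|B_i|=\OO(M/\sqrt{r_i})$, and also shows that there are $\OO(M/r_i)$ $i$-large nodes.

Two adjacent triangles outside $B_i$ go to the same child at every $i$-large node that represents both. They therefore end in the same bundle.

To compute the bundles, first find the sizes of all tree nodes. Then process the levels from $z$ down to $1$. For level $i$, traverse the $i$-large nodes, their separators and their children. During the traversal, carry along the bundle of level $i+1$ that has been entered, if any. This creates the bundles of level $i$ and their parent pointers in $\OO(1+M/\sqrt{r_i})$ time. One traversal of the whole tree handles level $0$. The total is $\OO(M)$.
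\end{proof}

\begin{claim}
\label{cl:curve}
If a curve in the polygon meets no triangle of $B_i$, then all triangles that it meets lie in one bundle of level $i$.
\end{claim}

\begin{proof}
Take a point $y$ of the curve. The triangles containing $y$ are connected in the dual graph: they are one triangle, two adjacent triangles, or the triangles around a vertex. None of them is in $B_i$, so by Claim~\ref{cl:bundles} they lie in one bundle. A triangle that contains a point sufficiently close to $y$ also contains $y$. This bundle is therefore locally constant along the curve, and hence constant.
\end{proof}

\paragraph{Data structure}
Let $E_i$ be the set of non-vertical edges of $\T$ that have a triangle directly below them, and that have directly above them either no triangle or a triangle from a different bundle of level $i$. Then $E_{i+1}\subseteq E_i$. Claim~\ref{cl:bundles} and the assumption on the upper boundary give $|E_i|\le3|B_i|+2$.

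For $1\le\ell\le z$, each bundle $Y$ of level $\ell$ stores those edges of $E_{\ell-1}$ whose lower triangle lies in $Y$. It keeps them in the structure of Theorem~\ref{thm:ray}. Each edge is labeled with the bundle of level $\ell-1$ that contains its lower triangle.

\begin{claim}
\label{cl:build}
All these structures can be built in $\OO(M)$ time.
\end{claim}

\begin{proof}
We process the levels upward. Each edge of $E_{\ell-1}$ carries pointers to the bundles of level $\ell-1$ on its two sides. Following parent pointers assigns these edges to the bundles of level $\ell$ and produces $E_\ell$, in $\OO(|E_{\ell-1}|)$ time. A bundle of level $\ell$ receives at most $3r_\ell$ edges, so preprocessing costs $\OO(\log r_\ell)=\OO(2^\ell)$ per edge. The total is
\[
\OO\Big(\sum_{\ell=1}^{z}2^\ell\Big(1+\frac{M}{\sqrt{r_{\ell-1}}}\Big)\Big)=\OO(M).\qedhere
\]
\end{proof}

\paragraph{Queries}
To break ties, we treat the query $q$ as the point $q+(\delta,\delta^2)$ for an infinitesimal $\delta>0$. This point is interior to a unique triangle $t(q)$, which contains $q$. The upward ray from it passes through no vertex of $\T$. Algorithm~\ref{alg:search} describes the search.

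\begin{algorithm}[ht]
\caption{\textsc{locate}$(q,t)$}
\label{alg:search}
\begin{algorithmic}[1]
\State $X\gets\{t\}$
\For{$i=1,\dots,z$}
  \State $X\gets$ the parent of $X$; \ $Y\gets X$
  \For{$\ell=i,i-1,\dots,1$}
    \State find the first edge above $q$ among those stored in $Y$ \Comment{$\OO(2^\ell)$}
    \State if there is none, go to the next $i$; otherwise set $Y$ to the label of this edge
  \EndFor
  \State if the single triangle of $Y$ contains the perturbed point $q$, return it
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{claim}
\label{cl:query}
If $t$ and $t(q)$ lie in the same bundle of level $i\ge1$, then Algorithm~\ref{alg:search} returns $t(q)$ in $\OO(2^i)$ time.
\end{claim}

\begin{proof}
The last line ensures that only $t(q)$ can be returned. Iteration $i'$ of the outer loop takes $\OO(2^{i'})$ time, so it suffices to show that iteration $i$ succeeds if it is reached.

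We show that $t(q)\in Y$ throughout that iteration. This holds at its start. Suppose that $Y$ has level $\ell$, and let $Z$ be the bundle of level $\ell-1$ containing $t(q)$. The upward ray from $q$ first leaves $Z$ through an edge of $E_{\ell-1}$ whose lower triangle is in $Z$. This edge is stored in $Y$ with label $Z$. Every edge that the ray crosses earlier has triangles of $Z$ on both sides and is not in $E_{\ell-1}$. The next value of $Y$ is therefore $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finger}]
Claims~\ref{cl:bundles} and~\ref{cl:build} bound the number of fences and the preprocessing time. Claim~\ref{cl:query} with $i=z$ gives the first query bound, and also the second one for $i\ge z$. For $i<z$, the curve meets both $t$ and $t(q)$. They share a bundle by Claim~\ref{cl:curve}, so Claim~\ref{cl:query} applies.
\end{proof}

\subsection{Maps of random samples}
\label{s:sampling}

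For a trapezoid $\Delta$, let $n_\Delta$ be the number of edges of the whole drawing that meet its interior.

\begin{claim}
\label{cl:touch}
At most $n_\Delta+8$ edges of the drawing meet a trapezoid $\Delta\in T(R)$.
\end{claim}

\begin{proof}
Set aside the top and bottom edges of $\Delta$ and the at most three edges through each of its two defining events. Let $e$ be any other edge, and suppose it meets the boundary of $\Delta$ at a point $y$.

If $y$ is in the relative interior of the top or bottom side, then $y$ is a crossing and $e$ enters the interior of $\Delta$. Otherwise $y$ is on a vertical side and differs from the defining event on that side. By general position, $y$ is then neither an endpoint nor a crossing of the drawing. In particular, it is not a corner of $\Delta$. So $e$ passes through the relative interior of that side and again enters the interior of $\Delta$.
\end{proof}

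The next bound is the moment inequality of Clarkson and Shor \cite{CS89}. We include the usual proof, in the style of \cite{CF90}, because our edges share endpoints.

\begin{lemma}
\label{lem:moments}
Let $R$ contain each edge independently with probability $p\le1/2$, and define
\[
W=\sum_{\Delta\in T(R)}(1+pn_\Delta)^4 .
\]
Then $\E[W]=\OO(1+pn+p^2k)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a trapezoid of the map of some edge set. By general position, $\Delta$ determines its top and bottom edges and its defining events. A \emph{certificate} of $\Delta$ is a set $D$ of edges, none meeting the interior of $\Delta$, formed as follows. Take the top and bottom edges. For each defining event, add both edges if it is a crossing, and one incident edge if it is an endpoint. Sides on the box contribute nothing. A certificate has at most six edges, and $\Delta$ has at most nine certificates.

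We claim that $\Delta\in T(R)$ if and only if $R$ contains a certificate of $\Delta$ and no edge of $R$ meets the interior of $\Delta$. The forward direction is immediate. For the converse, the top and bottom edges and the defining events are present in $T(R)$. The walls of the defining events cover the vertical sides, since an edge that stopped them early would enter the interior of $\Delta$. A wall entering the interior would have to start at an event in the interior, or in the relative interior of the top or bottom side. In both cases an edge of $R$ would meet the interior.

For a fixed pair $(\Delta,D)$, the two conditions hold with probability $P_p(\Delta,D)=p^{|D|}(1-p)^{n_\Delta}$. Since $1-p\le(1-p/2)^2$,
\[
P_p(\Delta,D)\le 2^6\,e^{-pn_\Delta/2}\,P_{p/2}(\Delta,D).
\]
The function $(1+x)^4e^{-x/2}$ is bounded for $x\ge0$. Hence
\[
\E[W]\le\sum_{(\Delta,D)}(1+pn_\Delta)^4P_p(\Delta,D)=\OO\Big(\sum_{(\Delta,D)}P_{p/2}(\Delta,D)\Big).
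\]
The last sum is at most nine times the expected number of trapezoids for a sample of rate $p/2$. Such a sample has at most $pn+p^2k/4$ events in expectation.
\end{proof}

\subsection{Performing one round}
\label{s:round}

Fix $j$, and write $R=R_j$, $R'=R_{j-1}$ and $p=2^{-j}$. The edges of $R$ are \emph{old}, and those of $R'\setminus R$ are \emph{new}. Let $W$ be as in Lemma~\ref{lem:moments}, and note that $|T(R)|\le W$. The round first locates the markers and then inserts the new edges.

\subsubsection{Locating the markers}

We turn $T(R)$ into a triangulation $\T$. In each trapezoid, join the average of its four corners to all its boundary nodes. Then place one point above the middle of the box and join it to all nodes on the top side of the box. The result triangulates a convex pentagon whose upper boundary has two edges. It has $M=\OO(|T(R)|)$ triangles, and $\log M=\OO(\log n)$. We build the structure of Lemma~\ref{lem:finger} for $\T$.

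Next we scan the list $R'$. Let $e_1,\dots,e_b$ be its edges in one component, in tour order. We choose a starting index $a$ and a triangle containing the marker of $e_a$.

\begin{itemize}[itemsep=0pt]
\item If the component has an old edge, let $e_a$ be one. Its marker is a node of $T(R)$, and we take any incident triangle.
\item Otherwise the component is fresh. We set $a=1$ and locate the marker from an arbitrary finger in $\OO(\log n)$ time.
\end{itemize}

We then locate the markers of $e_{a+1},\dots,e_b$, each time using the triangle found for the preceding edge as the finger. We locate the markers of $e_{a-1},\dots,e_1$ in the same way, going backward. We call these searches \emph{finger queries}.

\begin{claim}
\label{cl:locate}
For every outcome of the sampling, the finger queries take $\OO(j|R'|+W)$ time in total.
\end{claim}

\begin{proof}
Each finger query moves between the markers of two consecutive edges $e_s$ and $e_{s+1}$. Its \emph{stretch} is the part of the tour from the start of the first traversal of $e_s$ to the start of the first traversal of $e_{s+1}$. A stretch is a nonempty walk that joins a point of the finger to the query point. Different queries use disjoint ranges of steps of the tours, so each edge of the drawing lies in at most two stretches.

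For a given query, let $i^*$ be the least $i\ge1$ such that its stretch meets no fence of level $i$. By Lemma~\ref{lem:finger}, the query costs $\OO(2^{i^*})$. Call it \emph{near} if $2^{i^*}\le16j$, and \emph{far} otherwise. The near queries cost $\OO(j|R'|)$ together.

Consider a far query, and put $i=i^*-1$. Then $2^i>8j$, and the stretch meets a fence of level $i$. The drawing lies inside the box, so this fence is part of a trapezoid. Let $F_i$ be the set of trapezoids that contain a fence of level $i$. We charge the cost $\OO(2^i)$ of the query to an edge of its stretch that meets a trapezoid of $F_i$.

Each edge is charged at most twice for each $i$. We have $|F_i|\le|B_i|=\OO(W/\sqrt{r_i})$. By Claim~\ref{cl:touch} and the Cauchy--Schwarz inequality, the number of edges that can be charged at level $i$ is at most
\[
\sum_{\Delta\in F_i}(n_\Delta+8)
\le 8\cdot2^j\sum_{\Delta\in F_i}(1+pn_\Delta)
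\le 8\cdot2^j\sqrt{|F_i|\cdot W}
=\OO\big(2^j\,W\,r_i^{-1/4}\big).
\]
The inequality $2^i>8j$ means that $2^j<r_i^{1/8}$. The far queries therefore cost at most
\[
\OO\Big(W\sum_{i\ge1}2^i\,r_i^{-1/8}\Big)
=\OO\Big(W\sum_{i\ge1}2^{\,i-2^i/8}\Big)=\OO(W).\qedhere
\]
\end{proof}

\begin{remark}[No independence is needed]
The fences depend on the sample, and the separator algorithm knows nothing about the numbers $n_\Delta$. This causes no difficulty. The Cauchy--Schwarz bound holds for every set of $|F_i|$ trapezoids, including the set with the most conflicts.
\end{remark}

\subsubsection{Inserting the new edges}

This step is standard. We give the details because a trapezoid can have many neighbors across its top and bottom sides. Let $\nu_\Delta$ be the number of new edges that meet the interior of $\Delta\in T(R)$.

\begin{claim}
\label{cl:insert}
Given, for each new edge, a trapezoid that contains its marker, we can compute $T(R')$ in time $\OO\big(|T(R)|+\sum_\Delta\nu_\Delta^4\big)$.
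\end{claim}

\begin{proof}
We proceed in four steps.

\emph{Trace.} We follow each new edge $e$ through $T(R)$, starting at its marker. By general position, the marker is either interior to a trapezoid or a node. In the second case, we find the trapezoid that $e$ enters among the $\OO(1)$ trapezoids at that node. Inside a trapezoid $\Delta$, the four sides tell us in constant time whether $e$ ends there and, if not, where it leaves. By general position, the exit point is not a node. We find the arc containing it by binary search on the boundary of $\Delta$, and continue on the other side. This lists the new edges of every trapezoid in $\OO(\sum_\Delta\nu_\Delta\log\deg\Delta)$ time.

\emph{Subdivide.} An event of $R'$ that is not an event of $R$ lies either in the interior of a trapezoid or on an old edge. It does not lie on an old wall. Each of its two walls stays within one trapezoid, because the old edges block it, and that trapezoid lists the new edges through the event. We can therefore subdivide each $\Delta$ separately, along its new edges and the walls of the new events. Brute force does this in $\OO(\nu_\Delta^4)$ time. It produces $\OO(\nu_\Delta^2)$ points on the boundary of $\Delta$, in sorted order.

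\emph{Glue.} We assign each of these points to its arc or node of $T(R)$ by binary search. For each arc, we merge the sorted lists from its two sides and identify equal points. This gives the plane graph formed by $T(R)$, the new edges and the new walls. The time is $\OO(|T(R)|+\sum_\Delta\nu_\Delta^2\log\deg\Delta)$.

\emph{Trim.} We walk along each old wall from its event and delete everything beyond the first new edge that crosses it. We then suppress the nodes that are no longer events, feet or corners of the box. The result is $T(R')$. One traversal computes its trapezoids and their boundary arrays. This step is linear in the size of the glued graph.

Finally, $\nu_\Delta^2\log\deg\Delta\le\nu_\Delta^4+\log^2\deg\Delta$, and $\sum_\Delta\log^2\deg\Delta=\OO(\sum_\Delta\deg\Delta)=\OO(|T(R)|)$.
\end{proof}

We can now bound the cost of the round.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
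Building $\T$ and its search structure takes $\OO(W)$ time. By Claims~\ref{cl:locate} and~\ref{cl:insert}, the round takes
\[
\OO\Big(j|R'|+W+\sum_{\Delta\in T(R)}\nu_\Delta^4\Big)
\]
time, apart from one search of cost $\OO(\log n)$ for each fresh component.

We have $\E|R'|=2pn$. Conditioned on $R$, each edge outside $R$ is new independently with probability $p/(1-p)\le2p$. So $\nu_\Delta$ is binomial with mean at most $2pn_\Delta$, and its fourth moment is $\OO((1+pn_\Delta)^4)$. Hence $\E[\sum_\Delta\nu_\Delta^4\mid R]=\OO(W)$. Lemma~\ref{lem:moments} now gives expected time $\OO(jpn+1+pn+p^2k)$, which is the stated bound for $p=2^{-j}$.
\end{proof}

\section{Graphs of arbitrary degree}
\label{s:more}

We reduce Theorem~\ref{thm:graphs} to Theorem~\ref{thm:main} by replacing each vertex of high degree with a very short path.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $\varepsilon>0$ be infinitesimal, and let $v$ be a vertex of degree at least four. Shorten each edge $vw$ so that it ends at $v+\varepsilon(w-v)$ in place of $v$. Join the new endpoints by segments in the given cyclic order, omitting one pair that bounds a largest angle at $v$.

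Every joined pair bounds an angle smaller than $\pi$. The joining segment lies in that angle and is infinitesimally close to $v$, so it meets other edges only at its endpoints. The new drawing has maximum degree three, at most $3n$ edges, $h$ components and the same crossings as before. The $x$-coordinates $x_v+\varepsilon(x_w-x_v)$ differ from one another and from those of all original events. General position is therefore preserved.

We apply Theorem~\ref{thm:main} and read off the crossings along each edge from the map. Every geometric test in the algorithm is the sign of a polynomial of bounded degree in a bounded number of input coordinates. It can thus be evaluated with symbolic $\varepsilon$ in constant time.
\end{proof}

The cyclic orders cannot be omitted if the goal is the plane graph, since computing it for a star would otherwise require sorting its edges. We close with three remarks.

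\begin{remark}[Triangulations and overlays]
A trapezoidal map can be converted to a triangulation on the events and the corners of the box in linear time \cite{FM84,Sei91}. A self-intersecting chain can therefore be triangulated in $\OO(n+k)$ expected time. Theorem~\ref{thm:graphs} also finds the ordered crossings in the overlay of $h$ connected plane graphs in $\OO(n+k+h\log h)$ expected time.
\end{remark}

\begin{remark}[Optimality]
\label{rem:lower}
The map has size $\Theta(n+k)$. For $h$ nearly horizontal chains stacked above one another, it also reveals their vertical order. There are $h!$ such orders, so an algorithm that branches on sign tests needs $\Omega(h\log h)$ tests in expectation.
\end{remark}

\begin{remark}[Determinism]
We use randomness to obtain nested samples that satisfy Lemma~\ref{lem:moments} without ever computing the numbers $n_\Delta$. We do not know how to find such samples deterministically within the same time. Whether $\OO(n+k)$ time can be achieved deterministically for all $k$ is left open.
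\end{remark}

\begin{thebibliography}{BCHMM12}

\bibitem[ACR03]{ACR03}
N.~Amenta, S.~Choi, and G.~Rote. Incremental constructions con BRIO. In \emph{Symposium on Computational Geometry}, 2003.

\bibitem[AGR01]{AGR01}
N.~M. Amato, M.~T. Goodrich, and E.~A. Ramos. A randomized algorithm for triangulating a simple polygon in linear time. \emph{Discrete \& Computational Geometry} 26, 2001.

\bibitem[BCDI07]{BCDI07}
M.~B\u{a}doiu, R.~Cole, E.~D. Demaine, and J.~Iacono. A unified access bound on comparison-based dynamic dictionaries. \emph{Theoretical Computer Science} 382, 2007.

\bibitem[BCHMM12]{BCHMM12}
P.~Bose, E.~Y. Chen, M.~He, A.~Maheshwari, and P.~Morin. Succinct geometric indexes supporting point location queries. \emph{ACM Transactions on Algorithms} 8, 2012.

\bibitem[CCT92]{CCT92}
K.~L. Clarkson, R.~Cole, and R.~E. Tarjan. Randomized parallel algorithms for trapezoidal diagrams. \emph{International Journal of Computational Geometry \& Applications} 2, 1992.

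\bibitem[CE92]{CE92}
B.~Chazelle and H.~Edelsbrunner. An optimal algorithm for intersecting line segments in the plane. \emph{Journal of the ACM} 39, 1992.

\bibitem[CF90]{CF90}
B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica} 10, 1990.

\bibitem[Cha91]{Cha91}
B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete \& Computational Geometry} 6, 1991.

\bibitem[Cha26]{Cha26}
T.~M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. 2026.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry} 4, 1989.

\bibitem[CTV89]{CTV89}
K.~L. Clarkson, R.~E. Tarjan, and C.~J. Van Wyk. A fast Las Vegas algorithm for triangulating a simple polygon. \emph{Discrete \& Computational Geometry} 4, 1989.

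\bibitem[EGS10]{EGS10}
D.~Eppstein, M.~T. Goodrich, and D.~Strash. Linear-time algorithms for geometric graphs with sublinearly many edge crossings. \emph{SIAM Journal on Computing} 39, 2010.

\bibitem[FM84]{FM84}
A.~Fournier and D.~Y. Montuno. Triangulating simple polygons and equivalent problems. \emph{ACM Transactions on Graphics} 3, 1984.

\bibitem[Goo95]{Goo95}
M.~T. Goodrich. Planar separators and parallel polygon triangulation. \emph{Journal of Computer and System Sciences} 51, 1995.

\bibitem[HHRT26]{HHRT26}
B.~Haeupler, R.~Hladík, V.~Rozhoň, and R.~E. Tarjan. Heaps and their working sets. arXiv:2607.24621, 2026.

\bibitem[IL03]{IL03}
J.~Iacono and S.~Langerman. Proximate planar point location. In \emph{Symposium on Computational Geometry}, 2003.

\bibitem[LT80]{LT80}
R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM Journal on Computing} 9, 1980.

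\bibitem[Mul90]{Mul90}
K.~Mulmuley. A fast planar partition algorithm, I. \emph{Journal of Symbolic Computation} 10, 1990.

\bibitem[Sei91]{Sei91}
R.~Seidel. A simple and fast incremental randomized algorithm for computing trapezoidal decompositions and for triangulating polygons. \emph{Computational Geometry: Theory and Applications} 1, 1991.

\bibitem[ST86]{ST86}
N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Communications of the ACM} 29, 1986.

\end{thebibliography}

\end{document}
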